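\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Hb}{\mathbb{H}}
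\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\hil}{\mathrm{d}_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Morse geodesics and non-exposed faces]{Morse Geodesics and Non-Exposed Faces in Convex Projective Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Islam and Weisman characterized the Morse projective geodesics of a divisible convex domain by singular value gaps, assuming that every boundary face is exposed. They left open whether this assumption always holds, and whether it is needed. We show that it can fail in every dimension at least four, and that in dimension four the characterization is true without it. In higher dimensions we remove the assumption when the domain and its dual have no faces of intermediate dimension. We also give a characterization, involving the dual domain, which is valid for every properly convex domain.
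\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A properly convex domain $\Omega\subset\Pb(\Rb^d)$ is \emph{divisible} if some discrete subgroup $\Gamma$ of its projective automorphism group $\Aut(\Omega)$ acts cocompactly on it. Benoist \cite{B04} proved that the Hilbert metric $\hil$ of a divisible domain is Gromov-hyperbolic exactly when $\Omega$ is strictly convex, and exactly when $\partial\Omega$ is $C^1$. When these conditions fail, many individual geodesics may still behave as they do in negative curvature. One would like to recognize them from the matrices in $\Gamma$.

Islam and Weisman \cite{IW} did this for domains with \emph{exposed boundary}, meaning that every closed face of $\partial\Omega$ is the intersection of $\overline\Omega$ with a supporting hyperplane. They recorded two open problems about this hypothesis. The first is whether every divisible domain satisfies it, as all the examples known to them did \cite[Section 2.2]{IW}. The second is whether their theorem needs it \cite[Remark 5.7]{IW}.

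\subsubsection*{Summary of results}
We settle the first problem: divisible domains with a non-exposed face exist precisely in dimensions $\dim\Omega\ge4$. We settle the second problem in dimension four, the first dimension in which it arises. In higher dimensions we obtain a partial answer.

\subsection*{Statement of the main results}

\subsection{Morse geodesics and singular value gaps}
A geodesic is \emph{$M$-Morse} if every $(\lambda,a)$-quasi-geodesic with endpoints on it stays within distance $M(\lambda,a)$ of it. It is \emph{Morse} if this holds for some gauge $M$. Fix a basepoint $o\in\Omega$. A sequence $\{\gamma_n\}$ in $\Aut(\Omega)$ \emph{$R$-tracks} a unit-speed projective geodesic ray $c$ if $\hil(\gamma_no,c(n))\le R$ for all $n$. We write $\sigma_1\ge\dots\ge\sigma_d$ for singular values, and $\mu_{i,j}=\log(\sigma_i/\sigma_j)$.

\begin{definition}
Following \cite{IW}, a tracking sequence $\{\gamma_n\}$ is \emph{strongly uniformly $k$-regular} if there are $A,N>0$ such that
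\[
\mu_{k,k+1}(\gamma_n^{-1}\gamma_{n+m})>A\,\mu_{1,d}(\gamma_n^{-1}\gamma_{n+m})\qquad\text{for all $n$ and all $m>N$.}
\]
Given a function $\kappa$ with $\kappa(m)\to\infty$, we call the sequence \emph{$\kappa$-divergent} if
\[
\mu_{k,k+1}(\gamma_n^{-1}\gamma_{n+m})\ge\kappa(m)\qquad\text{for $k\in\{1,d-1\}$ and all $n,m$.}
\]
It is \emph{uniformly divergent} if it is $\kappa$-divergent for some such $\kappa$.
\end{definition}

For a tracking sequence $\mu_{1,d}(\gamma_n^{-1}\gamma_{n+m})=2m+O(1)$. So strong uniform regularity for $k=1$ and $k=d-1$ implies uniform divergence. Our starting point is the following result.

\begin{theorem}[{Islam--Weisman \cite[Theorems 1.6 and 1.8]{IW}}]\label{thm:IW}
Let $\{\gamma_n\}$ track a projective geodesic ray $c$ in a properly convex domain $\Omega$. If $c$ is Morse, then $\{\gamma_n\}$ is strongly uniformly $k$-regular for $k=1$ and $k=d-1$. The converse holds if $\Omega$ is divisible and has exposed boundary.
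\end{theorem}

Our first theorem makes no assumption of exposedness. We write $\Omega^*$ for the dual domain.

\begin{theorem}[Section \ref{sec:morse}]\label{thm:main}
Let $\Omega$ be a divisible domain. Suppose that $\dim\Omega\le4$ or, more generally, that neither $\partial\Omega$ nor $\partial\Omega^*$ has a face of dimension $k$ with $2\le k\le\dim\Omega-3$. If $\{\gamma_n\}$ $R$-tracks a projective geodesic ray $c$, then the following are equivalent:
\begin{enumerate}
\item $c$ is Morse;
\item $\{\gamma_n\}$ is strongly uniformly $1$-regular and $(d-1)$-regular;
\item $\{\gamma_n\}$ is $\kappa$-divergent for some $\kappa$.
\end{enumerate}
The Morse gauge can be chosen to depend only on $\Omega$, $o$, $R$ and $\kappa$.
\end{theorem}

For general domains the singular values alone do not detect Morseness \cite[Example 5.5]{IW}. The next result identifies the missing condition, in every dimension and with no hypothesis on $\Omega$.

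\begin{theorem}[Section \ref{sec:dual}]\label{thm:dual}
Let $\{\gamma_n\}$ track a projective geodesic ray $c$ in any properly convex domain $\Omega$. Then $c$ is Morse if and only if $\{\gamma_n\}$ is uniformly divergent and also tracks a projective geodesic ray in $\Omega^*$. If $\Omega$ has exposed boundary, then uniform divergence alone suffices, whether or not $\Omega$ is divisible.
\end{theorem}

\subsection{Non-exposed faces}
The next theorem shows that Theorem \ref{thm:main} covers domains to which Theorem \ref{thm:IW} does not apply.

\begin{theorem}[Section \ref{sec:example}]\label{thm:example}
In every dimension at least $4$ there is an irreducible divisible domain which does not have exposed boundary.
\end{theorem}

The range of dimensions is optimal; see Corollary \ref{cor:three}.

\subsection{Faces of codimension two}
The proof of Theorem \ref{thm:main} uses a structure theorem which holds in all dimensions. A \emph{properly embedded cone} is a section of $\Omega$ by a projective subspace which is the join of a convex subset of $\partial\Omega$ (the \emph{base}) and a point of $\partial\Omega$ (the \emph{vertex}).

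\begin{theorem}[Section \ref{sec:cones}]\label{thm:cones}
Let $\Gamma$ divide an irreducible domain $\Omega$ with $\dim\Omega\ge3$. Every face of $\partial\Omega$ of dimension $\dim\Omega-2$ is the base of a unique properly embedded cone. These cones form a locally finite family, and each has a cocompact stabilizer in $\Gamma$.
\end{theorem}

\begin{remark}
We do not prove the equivalence in Theorem \ref{thm:main} for all divisible domains of dimension at least $5$. A counterexample would need both a non-exposed face and a face of $\partial\Omega$ or $\partial\Omega^*$ in the excluded range. Theorem \ref{thm:cones} does not extend to this range: in the five-dimensional domain of positive definite $3\times3$ matrices, the cones over two-dimensional faces move in continuous families.
\end{remark}

\subsection{Comparison to previous results}

\subsubsection{Isolated flats}
In dimension three Theorem \ref{thm:cones} is due to Benoist \cite{B06}. Bobb \cite{Bobb} proved that properly embedded simplices of codimension one are isolated in any dimension. Islam--Zimmer \cite{IZ} proved that triangles are isolated when all faces have dimension at most one. In Theorem \ref{thm:cones} the shape of the base is arbitrary, and nothing is assumed about the other faces. For closed geodesics, the analog of Theorem \ref{thm:main} holds in all dimensions by work of Islam \cite[Proposition 6.8]{Islam}.

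\subsubsection{Examples}
Blayac--Viaggi \cite{BV} built divisible domains in every dimension at least three containing pairwise disjoint properly embedded cones. They bend a hyperbolic cone-manifold, in the manner of Johnson--Millson \cite{JM}, along hypersurfaces ending on a codimension-two locus. They then blow this locus up to a totally geodesic boundary, and double. We use their scheme, but blow up two loci which cross, so that our cones intersect. A Riemannian construction with such crossings is due to Abresch--Schroeder \cite{AS}. Our proof of convexity differs from that of \cite{BV}: we use Koszul's criterion \cite{Koszul}, in the spirit of \cite{CLT}.

\subsection{Comments on the proofs}
As in \cite{IW}, a ray which is not Morse has translates converging to a line in a half-triangle. Uniform divergence makes the endpoints of all such limit lines extreme and $C^1$. We show that two of these lines must share an endpoint. This produces a face of dimension at least two in $\partial\Omega$ or $\partial\Omega^*$ which cannot be the base of a cone, and then Theorem \ref{thm:cones} applies.

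In our examples, the vertices of two crossing cones are joined by a segment in $\partial\Omega$. One can move either endpoint slightly while keeping the other fixed. Alternating these moves gives limit segments, and a Baire category argument shows that a generic one ends in a non-exposed face. This is reminiscent of the geodesics with infinite itinerary studied by Croke--Kleiner \cite{CK} in graph manifolds.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:dual} studies limits of rays and proves Theorem \ref{thm:dual}. Theorems \ref{thm:cones} and \ref{thm:main} are proved in Sections \ref{sec:cones} and \ref{sec:morse}. Section \ref{sec:example} contains the examples, and is independent of Sections \ref{sec:dual}--\ref{sec:morse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cones, faces and duality}
We fix a closed convex cone $C\subset\Rb^d$ with $\Omega=\Pb(\Int C)$, and regard $o$ as a vector in $\Int C$. The dual cone is $C^*$, so $\Omega^*=\Pb(\Int C^*)$. We write $x\le y$ if $y-x\in C$, and $\Rb_+=[0,\infty)$.

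A \emph{face} of $C$ is a convex subcone $F$ such that $0\le y\le x\in F$ implies $y\in F$. It satisfies $F=C\cap\Span F$, so nested faces of equal dimension coincide. From now on \emph{dimensions of faces are linear dimensions}. They exceed the projective dimensions used in the introduction by one.

Let $F(x)$ be the smallest face containing $x\in C$. It consists of the $y\in C$ with $y\le sx$ for some $s>0$. For $A\subset C$, let $A^\perp$ be the face of $C^*$ consisting of the functionals which vanish on $A$. A nonzero $x\in\partial C$ is \emph{extreme} if $\dim F(x)=1$. It is $C^1$ if $\dim x^\perp=1$, and then $\varphi_x$ denotes a generator of $x^\perp$. A face $F$ is \emph{exposed} if $F=(F^\perp)^\perp$. Thus $\Omega$ has exposed boundary if and only if
\begin{equation}\label{eq:exposed}
x^\perp\subset z^\perp\implies z\in F(x)\qquad\text{for all }x,z\in C.
\end{equation}

The domain $\Omega$ is \emph{reducible} if $C=C_1+C_2$ for nonzero cones $C_1,C_2$ spanning complementary subspaces. Given $\Gamma\subset\Aut(\Omega)$, let $G$ be the group of all linear lifts of elements of $\Gamma$ which preserve $C$. If $\Gamma$ divides $\Omega$, then $G$ acts cocompactly on $\Int C$, and $\Gamma$ also divides $\Omega^*$. We refer to \cite{B08} for this background and for the next two theorems.

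\begin{theorem}[Benz\'ecri \cite{Benzecri}]\label{thm:benzecri}
The group $\PGL(d,\Rb)$ acts properly and cocompactly on the space of pointed properly convex domains. The orbit of a divisible domain is closed in the space of properly convex domains.
\end{theorem}

\begin{theorem}[Vey \cite{Vey}]\label{thm:vey}
A group dividing an irreducible domain preserves no nonempty finite union of proper projective subspaces.
\end{theorem}

\begin{corollary}\label{cor:vey}
If $\Omega$ is irreducible and divisible, then $C^*$ is not the sum of two convex cones each contained in a proper subspace.
\end{corollary}
\begin{proof}
Otherwise the extreme rays of $C^*$ lie in the union of two proper subspaces. The smallest finite union of subspaces containing them is $\Gamma$-invariant, contradicting Theorem \ref{thm:vey} for $\Omega^*$.
\end{proof}

\subsection{Order norms}
For $p\in\Int C$ let $\norm{y}_p=\min\{s:-sp\le y\le sp\}$. Then
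\[
\hil([p],[q])=\tfrac12\log\big(\norm p_q\norm q_p\big).
\]
If two sequences in $\Omega$ stay at bounded distance and converge to $[x]$ and $[y]$, then $F(x)=F(y)$. For $g\in G$ we have $\norm{g^{-1}y}_o=\norm y_{go}$. With respect to $\norm\cdot_o$, the operator norm of $g$ is $\norm{go}_o$, and the norm of $\varphi\in C^*$ is $\varphi(o)$. In particular
\begin{equation}\label{eq:distance}
\mu_{1,d}(g)=2\hil(o,go)+O(1).
\end{equation}

For subspaces $A,B$ of equal dimension, let $\delta_p(A,B)$ be the Hausdorff distance between their unit balls, where balls and distance are both taken in the norm $\norm\cdot_p$. This function is continuous and $G$-invariant, and it is unchanged when $p$ is rescaled.

\begin{lemma}\label{lem:close}
Let $x,y\in C$ with $x+y\in\Int C$, let $A$ be a subspace containing $x$, and let $F$ be a face. If $\delta_{x+sy}(A,\Span F)\le\frac14$ for all $s\in(0,1]$, then $x\in F$.
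\end{lemma}
\begin{proof}
Since $\norm x_{x+sy}\le1$, there is $u_s\in\Span F$ with $\frac34x-\frac s4y\le u_s\le\frac54x+\frac s4y$. A limit point $u$ of $u_s$ as $s\to0$ satisfies $u\ge\frac34x$. So $u\in C\cap\Span F=F$, and therefore $x\in F$.
\end{proof}

\section{Morse geodesics and the dual domain}\label{sec:dual}

In this section we describe the limits of uniformly divergent rays, and prove Theorem \ref{thm:dual}.

\subsection{Limit lines}
If $x,y\in\partial C$ and $x+y\in\Int C$, the \emph{line} $(x,y)$ is the geodesic $s\mapsto[e^sx+e^{-s}y]$. It \emph{lies in a half-triangle} if there is a nonzero $z\in C$ such that $x+z$ and $y+z$ belong to $\partial C$. We call $z$ an \emph{apex}. When $x$ and $y$ are $C^1$, the apexes are the nonzero elements of $C\cap\ker\varphi_x\cap\ker\varphi_y$. So in this case an apex exists if and only if $\varphi_x+\varphi_y\in\partial C^*$.

Fix a closed subgroup $\Gamma\subset\Aut(\Omega)$, a constant $R$ and a function $\kappa\to\infty$. Let $\Rc$ be a family of projective rays, each $R$-tracked by a $\kappa$-divergent sequence in $\Gamma$. Let $\Lc(\Rc)$ be the set of lines which are limits of $s\mapsto h_jc_j(s_j+s)$, where $h_j\in\Gamma$, $c_j\in\Rc$ and $s_j\to\infty$. This set is closed and $\Gamma$-invariant.

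\begin{lemma}\label{lem:endpoints}
Both endpoints of every line in $\Lc(\Rc)$ are extreme and $C^1$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be such a line, with either orientation, and put $p_m=x+e^{-2m}y$. Translating the tracking sequences gives $a_m,b_m\in\Gamma$ such that $a_mo$ and $b_mo$ are within $R+2$ of $[p_0]$ and $[p_m]$, and both gaps $\mu_{1,2}$, $\mu_{d-1,d}$ of $a_m^{-1}b_m$ are at least $\kappa(m)$. The orientation does not matter, since inversion exchanges these two gaps. The $a_m$ are bounded, so both gaps of $b_m$ tend to infinity.

Lift $b_m$ so that $K^{-1}p_m\le b_mo\le Kp_m$ for a constant $K$. Then $\sigma_1(b_m)$ is bounded, and $\sigma_d(b_m)^{-1}=O(\norm o_{p_m})=O(e^{2m})$.

If $u\in F(x)$, then $\norm{b_m^{-1}u}_o\le K\norm u_{p_m}$ is bounded. So if $\dim F(x)\ge2$, then $\sigma_2(b_m)$ is bounded below and $\mu_{1,2}(b_m)$ is bounded. If $\varphi\in x^\perp$, then $\varphi\circ b_m$ has norm $\varphi(b_mo)=O(e^{-2m})$. So if $\dim x^\perp\ge2$, then $\sigma_{d-1}(b_m)=O(e^{-2m})$ and $\mu_{d-1,d}(b_m)$ is bounded. Both alternatives are impossible.
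\end{proof}

Call a projective geodesic \emph{$D$-slim} if, for all points $a,b$ on it and all $q\in\Omega$, the segment $[a,b]$ lies within distance $D$ of $[a,q]\cup[q,b]$.

\begin{fact}[{\cite[Remark 3.2 and Propositions 3.3, 3.4, 3.6]{IW}}]\label{fact:slim}
A projective geodesic is Morse if and only if it is $D$-slim for some $D$. The Morse gauge can be chosen to depend only on $D$ and $\Omega$.
\end{fact}

The following is a version for families of an argument in \cite{B04,IW}.

\begin{lemma}\label{lem:half}
If no line of $\Lc(\Rc)$ lies in a half-triangle, then the rays in $\Rc$ are Morse with a common gauge. Conversely, if $c$ is Morse, then no line of $\Lc(\{c\})$ lies in a half-triangle.
\end{lemma}
\begin{proof}
Suppose that the rays are not uniformly slim. Then there are triangles with a side $[a_j,b_j]$ on some $c_j\in\Rc$, and points $c_j(s_j)\in[a_j,b_j]$ at distance at least $j$ from the other two sides. In particular $s_j\ge j$. Translate these points into a compact set by $\Gamma$, and pass to a limit. The sides $[a_j,b_j]$ converge to a line of $\Lc(\Rc)$. The other sides converge into $\partial\Omega$, so the third vertices converge to an apex.

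Conversely, a limit of $D$-slim geodesics is $D$-slim. A line $(x,y)$ with an apex $z$ is not $D$-slim, as one sees by letting $a,b,q$ tend to $[x],[y],[z]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}
By Theorem \ref{thm:IW} we may assume throughout that $\{\gamma_n\}$ is uniformly divergent. Take $\Gamma=\Aut(\Omega)$ and $\Lc=\Lc(\{c\})$. If $\Omega$ has exposed boundary, then Lemma \ref{lem:endpoints} gives $C\cap\ker\varphi_x=\Rb_+x$ for every $(x,y)\in\Lc$. So there is no apex, and $c$ is Morse.

In general, write $c(s)=[e^s\hat x+e^{-s}\hat y]$. Lift $\gamma_n$ so that $\gamma_n^{-1}(\hat x+e^{-2n}\hat y)$ stays in a compact subset of $\Int C$. Fix $\omega\in\Int C^*$ and any nonzero $\varphi\in\hat x^\perp$. Consider a subsequence along which
\[
\gamma_n^{-1}\hat x\to x,\qquad e^{-2n}\gamma_n^{-1}\hat y\to y.
\]
Then $(x,y)\in\Lc$, and up to $\Gamma$ every line of $\Lc$ arises in this way. The functionals $e^{2n}\varphi\circ\gamma_n$ and $\omega\circ\gamma_n$ have norms bounded above and away from zero. Their limits vanish on $x$ and on $y$ respectively. By Lemma \ref{lem:endpoints}, the segments $\gamma_n^{-1}[\omega,\varphi]$ therefore converge to $[\varphi_y,\varphi_x]$. This limit meets $\Omega^*$ exactly when $(x,y)$ has no apex.

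So by Lemma \ref{lem:half}, $c$ is Morse if and only if the points $[\gamma_n\omega]$ stay at bounded distance from the ray $[\omega,\varphi)$. By \eqref{eq:distance} in both domains, the distance from $[\omega]$ to $[\gamma_n\omega]$ is $n+O(1)$. Hence this condition says that $\{\gamma_n\}$ tracks $[\omega,\varphi)$.

Finally, suppose that $\{\gamma_n\}$ tracks some projective ray in $\Omega^*$, with endpoint $[\psi]$. Then it tracks $[\omega,\psi)$. The functionals $\gamma_n\omega=\omega\circ\gamma_n^{-1}$ are bounded on $\hat x$, while their norms tend to infinity. So their projective limits lie in the face $\hat x^\perp$, and hence so does $\psi$. We may thus take $\varphi=\psi$ above. \qed

\section{Cones of codimension one are isolated}\label{sec:cones}

In this section $\Gamma$ divides $\Omega$, and our goal is Theorem \ref{thm:cones}. We first prove an isolation criterion for cones of any dimension. We then verify its hypotheses in codimension one.

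\subsection{An isolation criterion}

\begin{definition}
A \emph{$k$-cone} is a pair $(F,v)$, where $F\subset\partial C$ is a $k$-dimensional convex cone and $v\in C$, such that $\Span F\oplus\Rb v$ meets $\Int C$ and
\[
C\cap(\Span F\oplus\Rb v)=F+\Rb_+v.
\]
We call $F$ the base and $v$ the vertex, and we consider $v$ up to scale. Convergence of pairs $(F,v)$ means convergence of $\Span F$ and of $[v]$.
\end{definition}

\begin{lemma}\label{lem:compact}
Let $(F_j,v_j)$ be pairs and $x_j\in\relint F_j$ points such that $x_j+v_j$ converges in $\Int C$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item each $(F_j,v_j)$ is a $k$-cone, or
\item $(F_j,x_j,v_j)=g_j(E,x,s_jo)$, where $E$ is a fixed proper face of dimension $k$, $x\in\relint E$, $g_j\in G$, and $s_j\to0^+$.
\end{enumerate}
Then a subsequence of $(F_j,v_j)$ converges to a $k$-cone.
\end{lemma}
\begin{proof}
Choose $t_j\in F_j^\perp$ with $t_j(x_j+v_j)=1$. After extraction, $\Span F_j\to U$, $v_j\to v$ and $t_j\to t$. Then $t\in C^*$ vanishes on $U$, $t(v)=1$, and $U\oplus\Rb v$ meets $\Int C$. Suppose that $u+sv\in\Int C$ with $u\in U$. Applying $t$ gives $s>0$. We show that $u\in C$. Taking closures then shows that $(C\cap U,v)$ is a $k$-cone.

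In case (a), choose $u_j\in\Span F_j$ converging to $u$. For large $j$ we have $u_j+sv_j\in C$, so $u_j\in F_j$ and $u\in C$.

In case (b), the norms $\norm\cdot_{x+s_jo}$ are uniformly equivalent on $\Span E$, because $x\in\relint E$. So after extraction $g_j|_{\Span E}$ converges to an isomorphism $L$ onto $U$. Write $u=Lu'$. For large $j$ we have $g_j(u'+ss_jo)\in C$, hence $u'+ss_jo\in C$. Therefore $u'\in C$, and $u=\lim g_ju'\in C$.
\end{proof}

The next proof follows two nearby cones until they first separate. This idea is familiar from the study of isolated flats; compare \cite{IZ}.

\begin{lemma}\label{lem:isolation}
Let $\Pc$ be a closed $\Gamma$-invariant set of $k$-cones. Assume that all their bases are faces, all their vertices are extreme, and no two of them have the same vertex. Suppose that $(F_j,v_j)\to(F,v)\in\Pc$, where either
\begin{enumerate}[label=(\alph*)]
\item each $(F_j,v_j)$ belongs to $\Pc$, or
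\item the sequence is as in Lemma \ref{lem:compact}(b), and $\Pc$ is the set of all $k$-cones.
\end{enumerate}
Then $F_j=F$ for all large $j$.
\end{lemma}
\begin{proof}
In case (a), scale $v_j$ and choose $x_j\in\relint F_j$ so that $x_j+v_j$ converges in $\Int C$. In both cases, for $s\in(0,1]$ put $p_j(s)=x_j+sv_j$ and
\[
\Delta_j(s)=\max\big\{\delta_{p_j(s)}(\Span F_j,\Span F),\ \delta_{p_j(s)}(\Rb v_j,\Rb v)\big\}.
\]
Then $\Delta_j\to0$ uniformly on compact subsets of $(0,1]$. If $\Delta_j\le\frac14$ on $(0,1]$, then $x_j\in F$ by Lemma \ref{lem:close}, and so $F_j=F$.

If the lemma fails, then along a subsequence there are $r_j\to0$ with $\Delta_j(r_j)=\frac14$ and $\Delta_j\le\frac14$ on $[r_j,1]$. After extraction, choose $h_j\in G$ so that $h_jx_j\to x'$ and $r_jh_jv_j\to v'$, with $x'+v'\in\Int C$. By Lemma \ref{lem:compact} we may assume that $h_j(F_j,v_j)$ converges to some $(F',v')\in\Pc$.

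Since $\Delta_j(r_j)=\frac14$, the space $\Span F\oplus\Rb v$ contains a vector between $\frac12p_j(r_j)$ and $\frac32p_j(r_j)$. So by Lemma \ref{lem:compact}(a) we may also assume that $h_j(F,v)$ converges to some $(F'',v'')\in\Pc$. The two limit cones are distinct, again because $\Delta_j(r_j)=\frac14$.

On the other hand, the bound on $[r_j,1]$ gives $\delta_{x'+rv'}(\Rb v',\Rb v'')\le\frac14$ for all $r\ge1$. Lemma \ref{lem:close}, applied to $v'$ and the face $\Rb_+v''$, shows that the two cones have the same vertex. This is a contradiction.
\end{proof}

\subsection{The vertex determines the base}
For the rest of the section $\Omega$ is irreducible. Then
\begin{equation}\label{eq:nofacet}
\text{every nonzero proper face of $C$ or $C^*$ has dimension at most $d-2$.}
\end{equation}
Indeed, a face of dimension $d-1$ would give a $(d-1)$-cone by Lemma \ref{lem:compact}(b), and the domain would be reducible. In the next two lemmas we assume $d\ge4$.

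\begin{lemma}\label{lem:structure}
Let $(F,v)$ be a $(d-2)$-cone. Then $F$ is a face, and $F^\perp=\Rb_+t$ for a functional $t$ with $t(v)=1$. There is a linear projection $\pi$ onto $\Span F$, whose kernel $\Pi$ is the annihilator of $v^\perp$, such that
\[
\pi(C)=F,\qquad v^\perp=F^*\circ\pi,\qquad C\cap\Pi=\Rb_+v.
\]
In particular $v$ is extreme and exposed. Moreover $(v^\perp,t)$ is a $(d-2)$-cone of $C^*$.
\end{lemma}
\begin{proof}
The cone $F=C\cap\Span F$ lies in a proper face, and equals it by \eqref{eq:nofacet}. Since $\Span F\oplus\Rb v$ meets $\Int C$, the Hahn--Banach theorem extends each element of $F^*$ to an element of $v^\perp$. As $\dim v^\perp\le d-2$, restriction is an isomorphism $\Span(v^\perp)\to(\Span F)^*$. So $\Pi$ is a plane complementary to $\Span F$. The resulting projection satisfies $v^\perp=F^*\circ\pi$, and hence $\pi(C)=F$.

The cones $(\pi+s(1-\pi))C$ contain $F+(C\cap\Pi)$, and they converge to it as $s\to0$. To see this, suppose that $x_j+y_j\in C$ with $x_j\in F$, $y_j\in\Pi$, $x_j\to x$, and $s_jy_j\to y$ where $s_j\to0$. Then $y=\lim s_j(x_j+y_j)\in C$. If $C\cap\Pi$ were two-dimensional, Theorem \ref{thm:benzecri} would now make $\Omega$ reducible. So $C\cap\Pi=\Rb_+v$. The same argument for $C^*$ and the transpose of $\pi$ shows that $F^\perp$ is a ray.

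Finally, let $m\in(\Span F)^*$ and $b\in\Rb$. The functional $m\circ\pi+bt$ is in $C^*$ exactly when $m\in F^*$ and $b\ge0$. It is positive on $C\setminus\{0\}$ when $m\in\Int F^*$ and $b>0$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:unique}
Two $(d-2)$-cones with the same vertex are equal.
\end{lemma}
\begin{proof}
Suppose that $(F,v)$ and $(F',v)$ are distinct, with associated $\pi,t$ and $\pi',t'$. Both projections have the same kernel $\Pi$. For $x\in F$ consider the fiber
\[
D(x)=\{y\in\Pi:x+y\in C\}\supset\Rb_+v.
\]
Let $K$ be a compact affine section of $F$, and let $X$ be the set of extreme points of $K$ which are not in $F'$. This is a nonempty $G_\delta$ subset of $K$, so it is a Baire space.

If $\xi\in X$, then $D(\xi)$ is two-dimensional. Indeed, it contains $y=\pi'\xi-\xi\ne0$. If $y=sv$, then $s=t(\pi'\xi)\ge0$ and $-s=t'(\xi)\ge0$, which is absurd.

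\begin{claim}
There is $\xi\in X$ such that $D(x)\to D(\xi)$ as $x\to\xi$ in $F$.
\end{claim}
\begin{proof}[Proof of Claim]
For $y\in\Pi$, let $f_y(x)$ be the Euclidean distance from $y$ to $D(x)$. This function is bounded, convex and lower semicontinuous on $K$. By Baire's theorem there is a point $\xi\in X$ at which $f_y|_X$ is continuous for a countable dense set of $y$, and hence for all $y$.

Let $x_j\to\xi$ in $K$, and write $x_j$ as a convex combination of $d$ extreme points. Extract so that these points and their weights converge. Since $\xi$ is extreme, each point with positive limiting weight converges to $\xi$, and so eventually lies in $X$. Convexity gives $\limsup f_y(x_j)\le f_y(\xi)$. So each $f_y$ is continuous at $\xi$ on $K$. The claim follows because $D(sx)=sD(x)$ for $s>0$.
\end{proof}

Choose $x_j\in\relint F$ converging to $\xi$. By Theorem \ref{thm:benzecri}, after extraction there are $B_j\in\GL(\Span F)$ such that $B_jF$ converges to a properly convex cone $F_\infty$ spanning $\Span F$, and $B_jx_j\to x_\infty\in\relint F_\infty$. For each $x\in\relint F_\infty$ there is $s$ with $0\le B_j^{-1}x\le sx_j$ for large $j$. Since $\xi$ is extreme, a subsequence of $B_j^{-1}$ converges to a map $x\mapsto\lambda(x)\xi$, where $\lambda\in F_\infty^*$ and $\lambda(x_\infty)=1$. It follows that
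\[
(B_j\oplus\mathrm{id}_\Pi)C\longrightarrow C_\infty:=\{x+y: x\in F_\infty,\ y\in\Pi,\ \lambda(x)\xi+y\in C\}.
\]
Indeed, all limit points lie in $C_\infty$ because $C$ is closed. By the claim, each point of $C_\infty$ with $x\in\relint F_\infty$ is a limit, and these points are dense in $C_\infty$.

The cone $C_\infty$ contains no line, and it has interior because $\dim D(\xi)=2$. By Theorem \ref{thm:benzecri} it is linearly isomorphic to $C$. But $C_\infty$ is the intersection of two closed convex cones, one containing $\Pi$ and the other containing $\ker\lambda$. Here $\ker\lambda\ne0$ since $d\ge4$. So $C_\infty^*$ is the sum of two cones contained in proper subspaces; the sum is closed because $C_\infty^*$ contains no line. This contradicts Corollary \ref{cor:vey}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cones}}
By Lemmas \ref{lem:structure} and \ref{lem:unique}, Lemma \ref{lem:isolation} applies to the set of all $(d-2)$-cones. Let $E$ be a face of dimension $d-2$. Cocompactness provides a sequence as in Lemma \ref{lem:compact}(b). By Lemma \ref{lem:isolation}(b), some translate of $E$ is the base of a $(d-2)$-cone. So $E$ is too.

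If $(E,v)$ and $(E,v')$ are both cones, then $(v^\perp,t)$ and $(v'^\perp,t)$ are cones of $C^*$ with the same vertex. So $v^\perp=v'^\perp$, and $[v]=[v']$. Lemmas \ref{lem:compact}(a) and \ref{lem:isolation}(a) now show that only finitely many $(d-2)$-cones meet a given compact subset of $\Omega$. Finally, since $\Gamma$ acts cocompactly, each member of a locally finite invariant family of closed sets has a cocompact stabilizer. \qed

We note a consequence which can also be read off from \cite{B06}.

\begin{corollary}\label{cor:three}
Every divisible domain of dimension at most $3$ has exposed boundary.
\end{corollary}
\begin{proof}
The property passes to direct sums of cones, and the summands of a divisible cone are divisible \cite{B08}. So we may assume that $\Omega$ is irreducible. A non-exposed face is nonzero and strictly contained in a proper face $F$. By \eqref{eq:nofacet} this forces $d=4$ and $\dim F=2$, so $F$ is the base of a cone. But then each extreme ray of $F$ is exposed by $t+m\circ\pi$ for a suitable $m\in F^*$.
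\end{proof}

\section{Uniformly divergent geodesics are Morse}\label{sec:morse}

We now combine the last two sections.

\begin{proposition}\label{prop:key}
Let $\Gamma$ divide $\Omega$. Let $\Hc$ be a nonempty closed $\Gamma$-invariant set of lines, each of which lies in a half-triangle and has extreme $C^1$ endpoints. Then $C$ or $C^*$ has a face $E$ with $3\le\dim E\le d-3$.
\end{proposition}
\begin{proof}
A half-triangle gives a proper face of dimension at least two, so $d\ge3$. A reducible cone with $d\ge3$ has no point which is both extreme and $C^1$. So $\Omega$ is irreducible, and $d\ge4$ by \eqref{eq:nofacet}.

\begin{claim}
Two distinct lines of $\Hc$ share an endpoint.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose not. Each line can be regarded as a $1$-cone in two ways, and Lemma \ref{lem:isolation}(a) shows that $\Hc$ is locally finite. So for $\ell=(x,y)\in\Hc$, some $\gamma\in\Gamma$ translates nontrivially along $\ell$. This periodic case is known (see \cite{Islam}), and we recall the centralizer argument.

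A lift of $\gamma$ preserves the cone $C\cap\ker\varphi_x\cap\ker\varphi_y$, so some apex $z$ is an eigenvector. Hence $\gamma$ moves the points $p_j=[x+y+jz]$ by bounded amounts. Choose $h_j\in\Gamma$ with $h_j^{-1}p_j$ bounded. By discreteness, $h_j^{-1}\gamma h_j$ is constant along a subsequence. So there are elements $k_j$ commuting with $\gamma$ such that $\hil(k_jp_0,p_j)$ is bounded along this subsequence.

Each $k_j\ell$ is an axis of $\gamma$, so it is at finite Hausdorff distance from $\ell$. Since $x$ and $y$ are extreme, $k_j\ell=\ell$. Thus these $p_j$ stay at bounded distance from $\ell$, and their limit $[z]$ is $[x]$ or $[y]$. This is impossible for an apex.
\end{proof}

For an endpoint $x$ of a line in $\Hc$, let $E_x=C\cap\ker\varphi_x$. This face contains $x$ and an apex, so $\dim E_x\ge2$. If $\dim E_x=d-2$, then $E_x$ is the base of a cone by Theorem \ref{thm:cones}. As $x$ is extreme, some nonzero $m\in E_x^*$ vanishes at $x$. Then $t$ and $m\circ\pi$ are independent elements of $x^\perp$, a contradiction. So $\dim E_x\le d-3$, and we are done unless $\dim E_x=2$ for every such $x$. Assume this from now on.

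Let $(x,y)$ and $(x,y')$ be distinct lines of $\Hc$. An apex $z$ of $(x,y)$ satisfies $\varphi_y(z)=0<\varphi_y(x)$, so it spans the extreme ray of $E_x$ other than $\Rb_+x$. The same holds for $(x,y')$, so $z$ is an apex of both lines. The functionals $\varphi_y$ and $\varphi_{y'}$ are not proportional, since otherwise $E_y$ would have three extreme rays, through $y$, $y'$ and $z$. So $\varphi_x,\varphi_y,\varphi_{y'}$ span three distinct extreme rays of $z^\perp$, and $\dim z^\perp\ge3$.

It remains to exclude $\dim z^\perp=d-2$. In that case $z^\perp$ is the base of a cone of $C^*$. By Lemma \ref{lem:structure} applied to $C^*$, there is then a $(d-2)$-cone $(F,z)$ of $C$. Let $\pi,t$ be associated to it. Since $\varphi_x\in z^\perp$, we have $\varphi_x=\varphi_x\circ\pi$. So $\pi x$ is a nonzero element of $E_x=\Rb_+x+\Rb_+z$. As $t(\pi x)=0<t(z)$, it is a multiple of $x$, and $t(x)=0$. Since $x$ is $C^1$, the functional $t$ is proportional to $\varphi_x$. This contradicts $\varphi_x(z)=0$.
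\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:IW} gives (1)$\implies$(2), and \eqref{eq:distance} gives (2)$\implies$(3). Let $\Gamma$ divide $\Omega$. Multiplying each $\gamma_n$ on the right by an element of a fixed compact set, we may assume that $\gamma_n\in\Gamma$. This changes $R$ and $\kappa$ by constants depending only on $\Omega$ and $o$.

Let $\Rc$ be the family of all projective rays which are $R$-tracked by $\kappa$-divergent sequences in $\Gamma$. The lines of $\Lc(\Rc)$ which lie in half-triangles form a closed invariant set. It is empty by Lemma \ref{lem:endpoints}, Proposition \ref{prop:key} and the hypothesis on faces. By Lemma \ref{lem:half}, all rays in $\Rc$ are Morse with one gauge.
\end{proof}

\section{Divisibility does not imply exposed boundary}\label{sec:example}

In this section we prove Theorem \ref{thm:example}. Fix $d\ge5$. We build a closed projective manifold of dimension $d-1$, show that it is properly convex, and then find a non-exposed face.

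\subsection{A hyperbolic manifold}
Let $\tau=(1+\sqrt5)/2$ and $L=\Zb[\tau]^d$. Equip $L$ with the bilinear form
\[
(-\tau)\oplus\begin{pmatrix}2&-\tau\\-\tau&2\end{pmatrix}\oplus\begin{pmatrix}2&-\tau\\-\tau&2\end{pmatrix}\oplus I_{d-5}.
\]
It has signature $(d-1,1)$, and its Galois conjugate is positive definite. So the isometries of $L$ which preserve the future cone and are trivial modulo $5$ form a torsion-free group $\Lambda$ acting properly and cocompactly on $\Hb^{d-1}$.

For $i=1,2$, let $e_{i,1},\dots,e_{i,5}$ be the vectors
\[
(1,0),\quad(\tau,1),\quad(\tau,\tau),\quad(1,\tau),\quad(0,1)
\]
in the $i$th block of size two. They have square length $2$, and consecutive ones make an angle $\pi/5$. Any two of them form a $\Zb[\tau]$-basis of the block, since their determinant is $1$ or $\tau$ up to sign.

A \emph{wall of type $(i,a)$} is the hyperplane of $\Hb^{d-1}$ orthogonal to a vector $r\in L$ with $\ip{r,r}=2$ and $r\equiv e_{i,a}\pmod 5$. The walls form a locally finite $\Lambda$-invariant family. We control their intersections by a congruence argument in the style of Millson \cite{Millson}.

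\begin{lemma}\label{lem:walls}
Distinct walls of the same type are disjoint. Walls of types $(1,a)$ and $(2,b)$ are disjoint or orthogonal. If walls of types $(i,a)$ and $(i,b)$ meet and $a\ne b$, then their intersection lies in one wall of each type $(i,1),\dots,(i,5)$, and the five normal vectors are isometric to $e_{i,1},\dots,e_{i,5}$.
\end{lemma}
\begin{proof}
Suppose that the walls defined by $r\equiv e$ and $r'\equiv e'$ meet. The number $\ip{r,r'}-\ip{e,e'}$ lies in $5\Zb[\tau]$. By the Cauchy--Schwarz inequality, it and its conjugate have absolute value at most $4$. So it vanishes. This gives the first two assertions. In the third case, $e\mapsto r$, $e'\mapsto r'$ defines an isometric embedding of the block into $L$ which is congruent to the inclusion modulo $5$. The images of the $e_{i,c}$ define the required walls.
\end{proof}

Let $\Sigma_i$ be the union of the fivefold intersections in family $i$. It is a disjoint union of subspaces of codimension two. The sets $\Sigma_1$ and $\Sigma_2$ do meet, and they meet orthogonally. An element of $\Lambda$ preserving a component of $\Sigma_i$ fixes its five normal vectors.

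Let $\eps_i$ be a locally constant function with values $\pm1$ on the complement of the walls of type $(i,5)$, which changes sign across each of them. Passing to a subgroup of index at most four, we assume that $\Lambda$ preserves $\eps_1$ and $\eps_2$. The \emph{bending walls} are those of type $(i,a)$ with $a\le4$. Away from $\Sigma_i$, we coorient such a wall by the vector $\eps_ir$.

A normal plane to $\Sigma_i$ meets the bending walls of family $i$ in eight rays, and consecutive rays make an angle $\pi/5$ or $2\pi/5$. \emph{All eight rays are cooriented in the same rotational direction.} Indeed, in this plane $\eps_i$ is, up to a global sign, the sign of $\ip{e_{i,5},\cdot}$, and the determinants $\det(e_{i,a},e_{i,5})$ for $a\le4$ all have the same sign. The union of the rays is symmetric under a reflection, so the two possible directions give isometric pictures.

\subsection{Bending and blowing up}
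Let $X$ be the quotient of the open future cone by $\Lambda$, and let $Q(p)=-\ip{p,p}$. Remove from $X$ the part over $\Sigma_1\cup\Sigma_2$, fix $B>1$, and change the atlas as follows. Near a bending wall, multiply the normal coordinate by $B$ on the positive side, and leave the orthogonal coordinates unchanged. Where two bending walls cross they are orthogonal, and we do this in both normal coordinates.

The new transition maps are again linear. In the new charts $Q$ is piecewise a Lorentzian quadratic form. It is also $C^1$, since only the coefficient of the square of the normal coordinate changes across a wall.

We first describe the effect on a punctured normal plane to $\Sigma_i$; compare \cite{BV}.

\begin{lemma}\label{lem:plane}
For large $B$, the bent punctured plane is isomorphic to
\[
\{(u,t):u>0,\ t>0\}/\ip g,\qquad g=\diag(\alpha,\beta),\quad 1<\alpha<\beta.
\]
The Euclidean norm becomes the restriction of a $g$-invariant, convex, $C^1$ function $\rho\ge0$ on $\{t>0\}$. This function is homogeneous of degree one, is even in $u$, and vanishes exactly on $\{u=0\}$.
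\end{lemma}
\begin{proof}
Number the rays in the universal cover by $k\in\Zb$, following the coorientation. Let $c_k$ and $s_k$ be the cosine and sine of the angle from ray $k$ to ray $k+1$, so that $\frac14<c_k<1$. Between these rays the unit circle develops as $\phi\mapsto(\cos\phi)p_k+(\sin\phi)q_k$, where
\[
p_{k+1}=c_kp_k+s_kq_k,\qquad q_{k+1}=B(-s_kp_k+c_kq_k).
\]
Eliminating $q_k$ gives
\[
p_{k+1}=c_kp_k+B\frac{s_k}{s_{k-1}}(c_{k-1}p_k-p_{k-1}).
\]
Linear functionals on the developed plane correspond to real solutions $(z_k)$ of this recurrence. The ratios $r_k=z_{k+1}/z_k$ satisfy $r_k=T_k(r_{k-1})$, where
\[
T_k(r)=c_k+B\frac{s_k}{s_{k-1}}\Big(c_{k-1}-\frac1r\Big).
\]
The maps $T_k$ are increasing on $(0,\infty]$, and $T_{k+8}=T_k$. For large $B$ we have $T_k(1)<1$ and $T_k(4)>4$. So $T_k^{-1}[1,4]\subset(1,4)$ and $T_k[4,\infty]\subset(4,\infty)$. Taking fixed points over one period gives two positive solutions $u(p_k)$ and $t(p_k)$, whose ratios are periodic and lie in $(1,4)$ and $(4,\infty)$ respectively.

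In the coordinates $(u,t)$, the holonomy $p_k\mapsto p_{k+8}$ is $\diag(\alpha,\beta)$ with $1<\alpha<4^8<\beta$. The quotient $u(p_k)/t(p_k)$ decreases strictly from $\infty$ to $0$. So the developed sectors tile the open quadrant.

The function $\rho$ is $C^1$ on the quadrant and is a Euclidean norm on each sector, so it is convex. Put $\theta=\log\alpha/\log\beta\in(0,1)$. The ratio of $\rho$ to $(ut^{-\theta})^{1/(1-\theta)}$ is invariant under $g$ and under scaling, so it is bounded above and away from zero. Since $1/(1-\theta)>1$, the even extension of $\rho$ is differentiable along $\{u=0\}$, with value and derivative zero. It is therefore convex and differentiable on $\{t>0\}$, and hence $C^1$.
\end{proof}

Fix such a $B$, and let $X_i\subset X$ be the part over $\Sigma_i$. For small $\eps_0>0$, a neighborhood of $X_i$ is
\[
\{(x,y)\in X_i\times\Rb^2:|y|^2<\eps_0Q(x)\}.
\]
Here bending in family $i$ affects only $y$, and bending in the other family affects only $x$. Use Lemma \ref{lem:plane} to write $y=y_i=(u_i,t_i)$, and add the boundary $\{u_i=0,\ t_i>0\}/\ip g$ to the $y$ factor. Near $X_1\cap X_2$ we have coordinates $(x,y_1,y_2)$ with $x\in X_1\cap X_2$, and we do this in both normal factors. The result is a manifold with corners.

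Take four copies of it, indexed by pairs of signs. Glue two copies along $\{u_i=0\}$ when they differ only in the $i$th sign, and use that sign as the sign of $u_i$. We obtain a connected manifold $Y$ without boundary, with linear transition maps. It contains two embedded hypersurfaces $Z_i=\{u_i=0\}$.

Write $A=\{t>0\}/\ip g$, and let $Y_i$ be the result of bending, blowing up and doubling $X_i$ along the other family. Then $Z_i$ and $Z_1\cap Z_2$ have neighborhoods
\begin{gather}
\{(x,y_i)\in Y_i\times A:\rho(y_i)^2<\eps_0Q(x)\},\label{eq:tube}\\
\{(x,y_1,y_2)\in(X_1\cap X_2)\times A\times A:\rho(y_1)^2+\rho(y_2)^2<\eps_0Q(x)\}.\label{eq:corner}
\end{gather}
The function $Q$ extends to a positive $C^1$ function on $Y$. In these neighborhoods it equals $Q(x)-\rho(y_i)^2$ and $Q(x)-\rho(y_1)^2-\rho(y_2)^2$ respectively. Positive scalars act freely and properly on $Y$. The sublevel sets of $\rho$ in $A$ are compact, so $Y/\Rb_{>0}$ is a closed projective manifold of dimension $d-1$.

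\subsection{Convexity}

\begin{theorem}[Koszul \cite{Koszul}]\label{thm:koszul}
Suppose that a closed connected flat affine manifold carries a smooth closed $1$-form whose covariant derivative is positive definite. Then its developing map is a diffeomorphism onto an open convex set containing no line.
\end{theorem}

\begin{proposition}\label{prop:convex}
The universal cover of $Y$ develops diffeomorphically onto the interior of a properly convex cone $C$. Hence $\Gamma=\pi_1(Y)$ divides $\Omega=\Pb(\Int C)$.
\end{proposition}
\begin{proof}
Call a function on a chart \emph{uniformly convex} if it stays convex after subtracting some positive definite quadratic form. The function $f=-\frac12\log Q$ is $C^1$ on $Y$. It is locally uniformly convex away from $Z_1\cup Z_2$, since there it has positive definite Hessian on each closed piece. We correct it along $Z_1\cup Z_2$ using a density.

Let $\chi(u,t)=u^2t^{-2\theta}-(1+\theta)\log t$. The density $e^\chi|du\,dt|$ is $g$-invariant, and the Hessian of $\chi$ is positive definite along $\{u=0\}$. In \eqref{eq:corner}, put $\lambda=\sqrt{Q(x)}$ and consider the density
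\[
e^{\chi(y_1/\lambda)+\chi(y_2/\lambda)}\lambda^{-d}\,|dx\,dy_1\,dy_2|.
\]
On $Y_1$, choose a smooth positive function $\lambda_1$ of degree one and a smooth positive scale-invariant density $\nu_1$, which near $\{u_2=0\}$ agree with $\lambda$ and $e^{\chi(y_2/\lambda)}\lambda^{2-d}|dx\,dy_2|$. In \eqref{eq:tube} use the density $e^{\chi(y_1/\lambda_1)}\lambda_1^{-2}\nu_1|dy_1|$, and do the same for $Z_2$. These definitions agree near $Z_1\cap Z_2$. So there is a smooth positive scale-invariant density on $Y$ which equals them near $Z_1\cup Z_2$.

In each affine chart, write this density as $e^h$ times Lebesgue measure. Then $h$ is defined up to additive constants, and $dh$ is a scale-invariant closed form on $Y$.

\begin{claim}
Every point of $Y$ has a neighborhood on which $f+\eps h$ is uniformly convex for all sufficiently small $\eps>0$.
\end{claim}
\begin{proof}[Proof of Claim]
This is clear away from $Z_1\cup Z_2$. At a point of $Z_1\cup Z_2$ use coordinates $(x,y)$, where $y$ consists of those $y_i$ for which the point lies on $Z_i$. Then $f$ is obtained by substituting $r_i=\rho(y_i)$ in
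\[
\Phi(x,r)=-\tfrac12\log\Big(Q(x)-\sum r_i^2\Big).
\]
The function $\Phi$ is locally uniformly convex, and nondecreasing in each $r_i\ge0$. Since $\rho$ is convex, $f-c|x|^2$ is convex near our point for some $c>0$, where $|\cdot|$ is a Euclidean norm.

By construction the Hessian of $h$ is positive definite in the $y$ directions. So nearby it is at least $a|dy|^2-b|dx|^2$ for some $a,b>0$. Therefore $c|x|^2+\eps h$ is uniformly convex whenever $0<\eps<c/b$.
\end{proof}

The quotient of $Y$ by the scalar $2$ is a closed affine manifold, so one $\eps$ works everywhere on it. The $C^1$ function $\psi=f+\eps h$ is defined there locally up to constants. Take a finite partition of unity $\{\zeta_k\}$ subordinate to charts, let $\psi_k$ be a mollification of $\psi$ in the $k$th chart, and form
\[
\psi+\sum_k\zeta_k(\psi_k-\psi).
\]
This function is smooth. Its Hessian differs from $\sum\zeta_kD^2\psi_k$ by terms controlled by the $C^1$ norms of the $\psi_k-\psi$. Mollification preserves the lower bounds on the Hessian, so the Hessian is positive definite for fine enough mollifications. Theorem \ref{thm:koszul} applies to its differential. The developing image is a cone, because the developing map commutes with scaling.
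\end{proof}

\subsection{Mirrors and corners}
A \emph{mirror of type $i$} is a component of the preimage of $Z_i/\Rb_{>0}$ in $\Omega$. Distinct mirrors of the same type are disjoint. By \eqref{eq:tube}, each mirror $S$ comes with a decomposition
\[
\Rb^d=U\oplus\Pi,\qquad\Pi=\Rb w\oplus\Rb v,
\]
where $u,t$ are the coordinates along $w,v$. It also comes with an element $g\in G$ acting by $1,\alpha,\beta$ on $U,w,v$. Exchanging the copies in the double shows that the reflection $\sigma$ which negates $u$ preserves $C$. The mirror is open and closed in $\Omega\cap\Pb(\ker u)$, so it equals this set.

The projections $\pi=\lim g^{-k}$ and $v\otimes t=\lim\beta^{-k}g^k$ map $C$ into itself. So $v\in C$ and $t\in C^*$, and $F:=\pi(C)=C\cap U$ spans $U$. Moreover
\begin{equation}\label{eq:mirror}
C\cap\ker t=F,\qquad C\cap\ker\pi=\Rb_+v,\qquad F^\perp=\Rb_+t.
\end{equation}
If one of these failed, then rescaled powers of $g$ would put one of $\pm w$ in $C$, or one of $\pm u$ in $C^*$. By $\sigma$ both signs would occur, which is impossible. We use subscripts and primes to indicate which mirror these objects belong to.

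\begin{lemma}\label{lem:distinct}
If $S,S'$ are distinct mirrors of the same type, then $[v]\ne[v']$, $F\ne F'$ and $t(v')>0$.
\end{lemma}
\begin{proof}
Let $p=x+v$ and $p'=x'+v'$, with $x\in\relint F$ and $x'\in\relint F'$. Both lie in $\Int C$. If $v=v'$, then $g^kp=p+(\beta^k-1)v$ and $g'^kp'=p'+(\beta^k-1)v$ stay at bounded distance as $k\to\infty$. If $F=F'$, take $x=x'$. Then $g^{-k}p=(1-\beta^{-k})x+\beta^{-k}p$ and $g'^{-k}p'$ stay at bounded distance. In either case properness gives $g^j=g'^j$ in $\Gamma$ for some $j\ne0$. Comparing eigenspaces gives $S=S'$, a contradiction.

Suppose that $t(v')=0$. Then $v'\in F$ is fixed by $g$, so $gS'=S'$ by the first assertion. Thus $u'$ is an eigenvector for the dual action of $g$. It is not a multiple of $u$ or $t$, so it vanishes on $\Pi$. But then $[p'+\sigma p']\in S\cap S'$, a contradiction.
\end{proof}

A \emph{corner} is a pair $(S_1,S_2)$ of intersecting mirrors of types $1$ and $2$. By \eqref{eq:corner}, it gives a decomposition $\Rb^d=V\oplus\Pi_1\oplus\Pi_2$ with $U_1=V\oplus\Pi_2$ and $U_2=V\oplus\Pi_1$, and a Lorentzian form $Q$ on $V$. Each $g_i$ preserves both mirrors. Also
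\begin{equation}\label{eq:model}
x+y_1+y_2\in\Int C\quad\text{if $x$ is future timelike, $t_i(y_i)>0$, and $\textstyle\sum\rho(y_i)^2<\eps_0Q(x)$.}
\end{equation}
The part of this region with $u_1=u_2=0$ covers a component of $Z_1\cap Z_2$. So it is open and closed in $\Int C\cap\ker u_1\cap\ker u_2$, and equals this set. Hence $C\cap V$ is the closed future cone of $V$.

For every corner $(S_1,S_2)$ there is another corner $(S_1',S_2)$, and likewise with the types exchanged. Otherwise the stabilizer of $S_2$ would act freely and cocompactly on both $S_2$ and $S_1\cap S_2$, which are contractible manifolds of different dimensions.

\begin{lemma}\label{lem:normal}
Let $(S_1,S_2)$ be a corner, and let $\eta\in C\cap V$ be nonzero.
\begin{enumerate}
\item Every $\varphi\in\eta^\perp$ satisfies $\varphi\ge\dfrac{\varphi(v_i)}{t_i(v_i)}\,t_i$ on $C$, for $i=1,2$.
\item If $S_1'\ne S_1$ is a mirror of type $1$, then $t_1'(\eta)>0$.
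\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\varphi(w_i)\ne0$ for some $i$. Then we can choose $y_1,y_2$ with $t_1(y_1),t_2(y_2)>0$ and $\varphi(y_1+y_2)=-1$. Take a future timelike $x_0\in V$ with $\varphi(x_0)<1$. Since $Q(x_0+s\eta)\to\infty$ as $s\to\infty$, \eqref{eq:model} puts $x_0+s\eta+y_1+y_2$ in $C$ for large $s$. But $\varphi$ is negative on this vector. So $\varphi(w_i)=0$. The difference between the two sides of the inequality is then $\varphi\circ\pi_i$, which lies in $C^*$.

(2) Suppose that $t_1'(\eta)=0$. By Lemma \ref{lem:distinct} we have $t_1'(v_1)>0$, so by (1) $t_1'$ dominates a positive multiple of $t_1$. By \eqref{eq:mirror} we get $F_1'\subset F_1$, hence $F_1'=F_1$. This contradicts Lemma \ref{lem:distinct}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}
We first check that $\Omega$ is irreducible. Take distinct corners $(S_1,S_2)$ and $(S_1',S_2)$. Suppose that $C$ is a direct sum of two nonzero cones, and let $C'$ be the summand not containing the extreme vector $v_1$. By \eqref{eq:mirror}, $t_1$ and $t_1'$ are extreme in $C^*$. Both are positive on $v_1$, so both vanish on $C'$. For $y\in C'$ we then have $\pi_2y\in C\cap V$ and $t_1'(\pi_2y)=t_1'(y)=0$. So $\pi_2y=0$ by Lemma \ref{lem:normal}(2), and $C'=\Rb_+v_2$. By symmetry the other summand is $\Rb_+v_1$, which is absurd since $d\ge5$.

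Now identify $\overline\Omega$ with a compact affine section of $C$, and normalize all vertices to lie in it. Let $\Ec\subset\partial\Omega\times\partial\Omega$ be the closure of the set of pairs $(v_1,v_2)$ coming from corners. This is a nonempty compact $\Gamma$-invariant set. For $N\ge1$ define
\begin{align*}
\mathcal A_N&=\{(x,z)\in\Ec: N\varphi(z)<\varphi(o)\text{ for all nonzero }\varphi\in x^\perp\},\\
\mathcal B_N&=\{(x,z)\in\Ec: Nx-z\notin C\}.
\end{align*}
Both sets are open in $\Ec$; for $\mathcal A_N$ this uses the compactness of $\{\varphi\in C^*:\varphi(o)=1\}$. The set $\mathcal B_N$ is dense, because $t_2(v_1)=0<t_2(v_2)$ at every corner.

\begin{lemma}
Each $\mathcal A_N$ is dense in $\Ec$.
\end{lemma}
\begin{proof}
We move the second vertex, and then the first. Given a corner $(S_1,S_2)$, choose another corner $(S_1,S_2')$, and consider the corners $(S_1,g_2^kS_2')$. Since $t_2(v_2')>0$, the vectors $g_2^kv_2'$ tend to infinity and converge projectively to $v_2$. The functional associated to $g_2^kS_2'$ is $t_2'\circ g_2^{-k}$. Its value on the normalized vertex tends to $0$. Its value on $o$ tends to $t_2'(\pi_2o)$, which is positive because $\pi_2o\in\relint F_2$ and $F_2\ne F_2'$. So the pairs coming from corners with
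\begin{equation}\label{eq:thin}
Nt_2(v_2)<t_2(o)
\end{equation}
are dense in $\Ec$.

Let $(S_1,S_2)$ satisfy \eqref{eq:thin}, and choose another corner $(S_1',S_2)$, with Lorentzian subspace $V'$. Put $\eta=\pi_1'v_1$. It lies in $C\cap V'$ because $v_1\in U_2$, and it is nonzero by \eqref{eq:mirror} and Lemma \ref{lem:distinct}. The corners $(g_1'^{-k}S_1,S_2)$ show that $([\eta],v_2)\in\Ec$. By Lemma \ref{lem:normal}(2), applied to $(S_1',S_2)$, we have $t_1(\eta)>0$. So the pairs $([g_1^k\eta],v_2)\in\Ec$ converge to $(v_1,v_2)$.

Finally, apply Lemma \ref{lem:normal}(1) to the corner $(g_1^kS_1',S_2)$. Every $\varphi\in(g_1^k\eta)^\perp$ satisfies
\[
\varphi(v_2)\le\frac{t_2(v_2)}{t_2(o)}\,\varphi(o).
\]
By \eqref{eq:thin}, all the pairs $([g_1^k\eta],v_2)$ lie in $\mathcal A_N$.
\end{proof}

By Baire's theorem some pair $(x,z)$ lies in every $\mathcal A_N$ and every $\mathcal B_N$. The first conditions say that $x^\perp\subset z^\perp$, and the second say that $z\notin F(x)$. By \eqref{eq:exposed}, $\Omega$ does not have exposed boundary. \qed

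\begin{thebibliography}{CLT18}

\bibitem[AS92]{AS}
U.~Abresch and V.~Schroeder, \emph{Graph manifolds, ends of negatively curved spaces and the hyperbolic 120-cell space}, J. Differential Geom. \textbf{35} (1992), 299--336.

\bibitem[Ben04]{B04}
Y.~Benoist, \emph{Convexes divisibles I}, Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004, 339--374.

\bibitem[Ben06]{B06}
Y.~Benoist, \emph{Convexes divisibles IV: structure du bord en dimension 3}, Invent. Math. \textbf{164} (2006), 249--278.

\bibitem[Ben08]{B08}
Y.~Benoist, \emph{A survey on divisible convex sets}, Geometry, analysis and topology of discrete groups, Adv. Lect. Math. \textbf{6}, 2008, 1--18.

\bibitem[Bz60]{Benzecri}
J.-P.~Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France \textbf{88} (1960), 229--332.

\bibitem[BV23]{BV}
P.-L.~Blayac and G.~Viaggi, \emph{Divisible convex sets with properly embedded cones}, Publ. Math. Inst. Hautes \'Etudes Sci., doi:10.1007/s10240-024-00152-y; arXiv:2302.07177.

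\bibitem[Bob20]{Bobb}
M.~D.~Bobb, \emph{Codimension-1 simplices in divisible convex domains}, arXiv:2001.11096.

\bibitem[CLT18]{CLT}
D.~Cooper, D.~Long and S.~Tillmann, \emph{Deforming convex projective manifolds}, Geom. Topol. \textbf{22} (2018), 1349--1404.

\bibitem[CK02]{CK}
C.~Croke and B.~Kleiner, \emph{The geodesic flow of a nonpositively curved graph manifold}, Geom. Funct. Anal. \textbf{12} (2002), 479--545.

\bibitem[Isl19]{Islam}
M.~Islam, \emph{Rank-one Hilbert geometries}, arXiv:1912.13013.

\bibitem[IW24]{IW}
M.~Islam and T.~Weisman, \emph{Morse properties in convex projective geometry}, arXiv:2405.03269.

\bibitem[IZ21]{IZ}
M.~Islam and A.~Zimmer, \emph{Convex co-compact groups with one dimensional boundary faces}, arXiv:2104.05056.

\bibitem[JM87]{JM}
D.~Johnson and J.~Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, 1987, 48--106.

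\bibitem[Kos65]{Koszul}
J.-L.~Koszul, \emph{Vari\'et\'es localement plates et convexit\'e}, Osaka J. Math. \textbf{2} (1965), 285--290.

\bibitem[Mil76]{Millson}
J.~Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. \textbf{104} (1976), 235--247.

\bibitem[Vey70]{Vey}
J.~Vey, \emph{Sur les automorphismes affines des ouverts convexes saillants}, Ann. Scuola Norm. Sup. Pisa \textbf{24} (1970), 641--665.

\end{thebibliography}

\end{document}
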